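\documentclass[aps,pre,preprint,tightenlines,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Oscillatory Instability of Solitary Waves in the Generalized ABS Model
in $1+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact solitary waves of the nonlinear Dirac equation with an
attractive scalar-scalar interaction and a repulsive vector-vector interaction
of relative strength $1/p$, both with nonlinearity parameter $\kappa$. We prove
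that the Vakhitov-Kolokolov condition $dQ/d\omega<0$ and the binding condition
$E<mQ$ hold at every frequency when $\kappa\le2$, and that each has exactly one
threshold when $\kappa>2$. We then show that these conditions do not give
stability. A localized mode of negative energy resonates with radiation of
positive energy and produces a quartet of complex eigenvalues. This holds for
every $\kappa\ge1$ and all but finitely many $\kappa<1$, away from a set of
measure zero in the $(\omega,p)$ plane. As $p\to1$ the unstable frequencies fill
a fraction of the existence interval that tends to one, and as $p\to\infty$ they
fill the interval $m/3<\omega<m$. The waves are not assumed to be small.
\end{abstract}
\maketitle

\section{Introduction}

Nonlinear Dirac equations in $1+1$ dimensions serve as models of extended
particles, conducting polymers and optical gratings. The classical examples have
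a scalar-scalar (S-S) interaction \cite{soler,gn} or a vector-vector (V-V)
interaction \cite{thirring}, and their solitary waves are known for every power
of the nonlinearity \cite{ckms}. Alexeeva, Barashenkov and Saxena (ABS)
\cite{abs} introduced a cubic model containing both interactions. They found its
solitons to be stable outside a narrow band of frequencies at the existence
boundary. Khare, Cooper, Dawson and Saxena \cite{kcds} extended it to the family
\begin{equation}\label{e:L}
 \mathcal{L}=\bar\Psi(\rmi\gamma^\mu\partial_\mu-m)\Psi
 +\frac{g^2}{\kappa+1}(\bar\Psi\Psi)^{\kappa+1}
 -\frac{g^2}{p(\kappa+1)}
 \big[\bar\Psi\gamma_\mu\Psi\,\bar\Psi\gamma^\mu\Psi\big]^{(\kappa+1)/2},
\end{equation}
with $\kappa>0$ and $p>1$. We rescale to $m=g=1$. In Ref.~\cite{kcds} exact
waves are obtained for $\omega_{\min}<\omega<1$, with a single hump for
$\omega>\omega_h$, where
\begin{equation}
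 \omega_{\min}=p^{-1/(\kappa+1)},\qquad
 \omega_h=\frac{p\kappa+1}{p(\kappa+1)} .
\end{equation}
From a numerical evaluation of the charge $Q$ and the Vakhitov-Kolokolov (VK)
criterion \cite{vk}, that paper concludes that the waves are stable for
$\kappa\le2$. It asks for the actual stability domain, and whether stability is
tied to the number of humps or to the ratio $E/Q$ of energy to charge.

For Dirac equations the VK criterion detects only eigenvalues that pass through
the origin \cite{bcs}. Oscillatory instabilities are known for gap solitons
\cite{bpz}. Recent numerical work on related models
\cite{jacobs,dawson} includes examples of them in the complementary (V-V minus
S-S) model \cite{jacobs}. The mechanism used below is that an embedded eigenvalue
of negative energy tends to leave the real frequency axis, as shown for
Schr\"odinger equations in Ref.~\cite{cpv}. The pure S-S model has such an
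eigenvalue, protected by an SU(1,1) symmetry \cite{bc12,bc18}, and its weakly
relativistic cubic waves are spectrally stable \cite{bclm}. The closest earlier
result known to us is Ref.~\cite{point}. There it is proved, for a nonlinearity
concentrated at one point, that breaking this symmetry can cause instability.

Our first result settles the two criteria used in Ref.~\cite{kcds}.

\begin{theorem}\label{t:vk}
Let $p>1$. If $\kappa\le2$, then $dQ/d\omega<0$ and $E<Q$ for all
$\omega\in(\omega_{\min},1)$. If $\kappa>2$, there are frequencies
$\omega_{\min}<\omega_b<\omega_c<1$ such that $dQ/d\omega$ has the sign of
$\omega-\omega_c$ and $E-Q$ has the sign of $\omega-\omega_b$.
\end{theorem}

Our main result shows that waves satisfying both criteria can nevertheless be
unstable. We call a wave \emph{oscillatorily unstable} if the linearized equation
has a square-integrable solution proportional to $\rme^{-\rmi zt}$ with
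$\Im z>0$ and $\Re z\neq0$. We call the waves in a region of the $(\omega,p)$
plane \emph{generically unstable} if they are oscillatorily unstable except on a
set which, near each point, lies in the zero set of a nonzero real-analytic
function. Such a set has measure zero. For all but countably many $p$ it consists
of isolated frequencies.

\begin{theorem}\label{t:main}
There is a finite set $\mathcal K\subset(0,1)$ such that the following holds for
every $\kappa>0$ outside $\mathcal K$ and every $\delta\in(0,1)$.

(a) There is $\mu_0>0$, independent of $p$, such that the waves with
\begin{equation}\label{e:region}
 p>1,\qquad 1-\omega<\min\{\mu_0,\ (1-\delta)(1-\omega_h)\}
\end{equation}
are generically unstable.

(b) There is $p_0$ such that the waves with $p>p_0$ and $1/3+\delta<\omega<1$ are
generically unstable. Moreover, for each $\omega\in(1/3,1)$ outside a discrete
set, the wave is oscillatorily unstable for all sufficiently large $p$.
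\end{theorem}

As $p\to1$ we have $\omega_h\to1$ and $(1-\omega_h)/(1-\omega_{\min})\to1$. By
(a), the unstable fraction of the whole existence interval therefore tends to one
as $p\to1$ outside a countable set. These waves are wide but not small, since
their amplitude is $|\Psi(0)|^{2\kappa}=(1-\omega)/(1-\omega_h)$. By (b), almost
every single-humped wave is unstable when $\kappa\ge1$ and $p$ is large.

The paper is arranged as follows. Section~\ref{s:model} recalls the solutions and
linearizes about them. Section~\ref{s:charge} proves Theorem~\ref{t:vk}.
Section~\ref{s:negative} treats modes of negative energy in general.
Section~\ref{s:weak} computes their coupling to radiation at large $p$, and
Sec.~\ref{s:wide} follows the same mode to all $p>1$. Section~\ref{s:conc} lists
what remains open.

\section{The model and its solitary waves}\label{s:model}

\subsection{Soliton solution}

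Put $\eps=1/p$. We also allow $\eps=0$, which is the S-S model. With
$\gamma^0=\sigma_3$, $\gamma^1=\rmi\sigma_1$ and $\mathbf j=\rmi\sigma_2$, the
field equation is $\rmi\Psi_t=\delta E/\delta\Psi^\dagger$, where
\begin{equation}\label{e:E}
 E=\int\Big[\Psi^\dagger(\mathbf j\partial_x+\sigma_3)\Psi
 -\frac{(\Psi^\dagger\sigma_3\Psi)^{\kappa+1}}{\kappa+1}
 +\frac{\eps\,(J_0^2-J_1^2)^{(\kappa+1)/2}}{\kappa+1}\Big]dx,
\end{equation}
$J_0=\Psi^\dagger\Psi$, $J_1=\Psi^\dagger\sigma_2\Psi$, and $Q=\int J_0\,dx$.
The waves of Ref.~\cite{kcds} are $\Phi\rme^{-\rmi\omega t}$ with
$\Phi=R(\cos\theta,\sin\theta)^T$ and
\begin{equation}\label{e:sol}
 \tan\theta=\alpha T,\qquad T=\tanh(\kappa\beta x),\qquad
 R^{2\kappa}=\frac{(\kappa+1)(\cos2\theta-\omega)}{\cos^{\kappa+1}2\theta-\eps}.
\end{equation}
Here $\alpha^2=(1-\omega)/(1+\omega)$ and $\beta^2=1-\omega^2$. We abbreviate
\[
 c=\cos2\theta,\quad s=\sin2\theta,\quad w=c-\omega,\quad
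 N=R^2,\quad n=N^\kappa,\quad S=Nc .
\]
From Eq.~\eqref{e:sol},
\begin{equation}\label{e:id}
 \theta'=\kappa w,\qquad \nu\equiv\frac{N'}{2N}=-s(1-S^\kappa),\qquad
 c(1-S^\kappa)=\omega-\kappa w-\eps n .
\end{equation}

\subsection{Linearized equation}

Write $\Psi=(\Phi+a+\rmi b)\rme^{-\rmi\omega t}$ with $a,b$ real. From now on all
spinors are expressed in the rotating basis $(\cos\theta,\sin\theta)$,
$(-\sin\theta,\cos\theta)$. In this basis $\mathbf j\partial_x$ becomes
$\mathbf j\partial_x+\kappa w$, and $J_1=2Rb_2$ to first order. Expanding
$E-\omega Q$ to second order gives $a_t=L_-b$ and $b_t=-L_+a$, with
\begin{align}
 L_0&=\begin{pmatrix}0&\partial_x+\nu\\
 -\partial_x+\nu&2(\kappa w+\eps n-\omega)\end{pmatrix},\qquad
 L_-=L_0-2\eps n\begin{pmatrix}0&0\\0&1\end{pmatrix},\notag\\
 L_+&=L_0+2\kappa\eps n\begin{pmatrix}1&0\\0&0\end{pmatrix}
 -\frac{2\kappa S^\kappa}{c}\begin{pmatrix}c^2&-cs\\-cs&s^2\end{pmatrix}.
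 \label{e:Lpm}
\end{align}
For complex solutions proportional to $\rme^{-\rmi zt}$, put $\xi=a+\rmi b$,
$\eta=a-\rmi b$ and $Y=(\xi,\eta)$. Then
\begin{equation}\label{e:A}
 \cA Y=zY,\qquad \cA=\begin{pmatrix}H&C\\-C&-H\end{pmatrix},\qquad
 H=\frac{L_++L_-}{2},\quad C=\frac{L_+-L_-}{2}.
\end{equation}
We work throughout in the invariant sector where $\xi_1,\eta_1$ are odd and
$\xi_2,\eta_2$ are even. The domain is $H^1$, and all norms are $L^2$ norms.

The operator $H$ is self-adjoint with essential spectrum
$(-\infty,-1-\omega]\cup[1-\omega,\infty)$. The matrix $C$ is symmetric and decays
exponentially. We consider only frequencies in the \emph{window}
\begin{equation}\label{e:window}
 1-\omega<\Re z<1+\omega .
\end{equation}
There the component $\xi$ can radiate, while $H+z$ is Fredholm of index zero.

\section{Charge, energy and the Vakhitov-Kolokolov criterion}\label{s:charge}

We prove Theorem~\ref{t:vk}. In $Q=\int N\,dx$ use $c'=-2\kappa sw$, and put
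$\mu=1-\omega$ and $c=1-\mu t$. This gives
\begin{gather}
 Q=\frac{(\kappa+1)^{1/\kappa}}{\kappa}\,\mu^{1/\kappa-1/2}
 \int_0^1t^{-1/2}(1-t)^{1/\kappa-1}h(\mu t)\,dt,\label{e:Q}\\
 h(u)=\big[(1-u)^{\kappa+1}-\eps\big]^{-1/\kappa}(2-u)^{-1/2}.\notag
\end{gather}
The function
\[
 \ell(u)=\frac{uh'(u)}{h(u)}
 =\frac{\kappa+1}{\kappa}\,\frac{u(1-u)^\kappa}{(1-u)^{\kappa+1}-\eps}
 +\frac{u}{2(2-u)}
\]
vanishes at $u=0$ and is strictly increasing. Indeed, the logarithmic derivative
of its first term is at least $1/u+1/(1-u)$. Let $\langle\cdot\rangle$ be the
average with the integrand of Eq.~\eqref{e:Q} as weight, evaluated at $u=\mu t$.
Then
\begin{equation}
 \frac{d\ln Q}{d\ln\mu}=\frac1\kappa-\frac12+\langle\ell\rangle,\qquad
 \frac{d^2\ln Q}{d(\ln\mu)^2}
 =\langle u\ell'\rangle+\langle\ell^2\rangle-\langle\ell\rangle^2>0 .
\end{equation}
For $\kappa\le2$ the first derivative is positive, so $dQ/d\omega<0$. For
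$\kappa>2$ it is negative near $\mu=0$. Also $Q\to\infty$ as
$\omega\to\omega_{\min}$, because the integrand acquires a simple pole at $t=1$.
So the first derivative changes sign exactly once, which defines $\omega_c$.

Since $\Phi$ is a critical point of $E-\omega Q$, we have
$dE/d\omega=\omega\,dQ/d\omega$. This identity is used in a similar way in
Ref.~\cite{jacobs}. As $\omega\to1$, both $\mu Q$ and
$E-\omega Q=\int N\,d\theta$ \cite{kcds} tend to zero. Hence
\begin{equation}
 E-Q=\int_\omega^1(1-\omega')\,\frac{dQ}{d\omega'}\,d\omega' .
\end{equation}
This is negative for $\kappa\le2$. For $\kappa>2$ it is positive on
$[\omega_c,1)$, strictly increasing on $(\omega_{\min},\omega_c)$, and tends to
$-\infty$ at $\omega_{\min}$. Its unique zero is $\omega_b$. \qed

\section{Modes of negative energy}\label{s:negative}

\subsection{Persistence}

Let $\Sigma(\xi,\eta)=(\xi,-\eta)$, so that $\Sigma\cA$ is self-adjoint. We call
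an eigenvalue with $\Im z\ge0$ \emph{nonpositive} if it has an eigenvector with
$\|\xi\|\le\|\eta\|$. The next two lemmas hold for any operator of the form
\eqref{e:A} in which $H-\mathbf j\partial_x$ and $C$ are bounded symmetric matrix
functions, $C$ vanishes at infinity, and $H$ has the essential spectrum stated
above. They adapt standard ideas from spaces with an indefinite metric; see
Ref.~\cite{giribet} for related spectral enclosures.

\begin{lemma}\label{l:compact}
Suppose that the coefficients of $\cA_j$ converge uniformly to those of $\cA$,
and that $z_j\to z$ with $z$ in the window. Let $Y_j$ be unit vectors with
$(\cA_j-z_j)Y_j\to0$ and $\|\xi_j\|\le\|\eta_j\|$. Then a subsequence converges
weakly to a solution of $\cA Y=zY$ with $\|\xi\|\le\|\eta\|$ and $\eta\ne0$.
\end{lemma}

\begin{proof}
The $Y_j$ are bounded in $H^1$. Along a weakly convergent subsequence $C\xi_j$
converges strongly, and hence so does $(H+z)\eta_j$. As $H+z$ is Fredholm,
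$\eta_j$ converges strongly. Thus $\|\eta\|^2\ge1/2\ge\|\xi\|^2$.
\end{proof}

By a \emph{half-disc} we mean a set $\Omega=\{|z-z_0|\le r,\ \Im z\ge0\}$ with
$z_0$ real, contained in the window. Its \emph{arc} is the part where
$|z-z_0|=r$, endpoints included.

\begin{lemma}\label{l:persist}
Let the coefficients of $\cA_t$ depend continuously on $t\in[0,1]$ in the uniform
norm. Suppose that no $\cA_t$ has a nonpositive eigenvalue on the arc of
$\Omega$, and that $\cA_0$ has an eigenvector $(0,\eta)$ with real eigenvalue
$z_*\in\Omega$. Then $\cA_1$ has a nonpositive eigenvalue in $\Omega$.
\end{lemma}

\begin{proof}
For $\gamma>0$ put $\cA_{t,\gamma}=\cA_t-\rmi\gamma\Sigma$. Then
\begin{equation}\label{e:damp}
 -\Im\langle\Sigma Y,(\cA_{t,\gamma}-z)Y\rangle
 =\gamma\|Y\|^2+\Im z\,\big(\|\xi\|^2-\|\eta\|^2\big).
\end{equation}
So if $z\in\Omega$ and $\|(\cA_{t,\gamma}-z)Y\|<\gamma\|Y\|$, then $\Im z>0$ and
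$\|\xi\|<\|\eta\|$. This cannot occur on the diameter of $\Omega$. By
Lemma~\ref{l:compact} it cannot occur on the arc either, for any $t$, once
$\gamma$ is small.

For $z\in\Omega$ the operator $\cA_{t,\gamma}-z$ is Fredholm of index zero, since
its diagonal blocks are and $C$ is relatively compact. Hence $\partial\Omega$
lies in the resolvent set for all $t$. The Riesz projection for $\Omega$ then has
finite rank independent of $t$. The rank is positive, because $z_*+\rmi\gamma$ is
an eigenvalue at $t=0$. So $\cA_{1,\gamma}$ has an eigenvalue in $\Omega$, and by
Eq.~\eqref{e:damp} its eigenvector has $\|\xi\|<\|\eta\|$. Let $\gamma\to0$ and
apply Lemma~\ref{l:compact}.
\end{proof}

A nonpositive eigenvalue in the window gives an oscillatory instability unless it
is real. We now describe the real case.

\subsection{Embedded eigenvalues}

Let $z$ be real and in the window. As $x\to+\infty$ the system $\cA Y=zY$
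approaches, at an exponential rate, a constant system with exponents
\[
 \pm\rmi\sqrt{(z+\omega)^2-1},\qquad \pm\sqrt{1-(z-\omega)^2}.
\]
Only one of them has negative real part. By the standard construction of Jost
solutions \cite{pw}, the solutions in $L^2(0,\infty)$ are the multiples of one
real solution $Y(x;z,\omega,\eps)$. It is analytic in the parameters, also across
$\eps=0$, and decays exponentially together with its parameter derivatives. The
number $z$ is an eigenvalue exactly when $\xi_1(0)=\eta_1(0)=0$, and its
eigenspace is then one-dimensional.

\begin{lemma}\label{l:embedded}
Suppose that at $(\omega_*,\eps_*)$ there is a real eigenvalue $z_*$ in the
window with $\|\xi\|<\|\eta\|$. Then there are real-analytic functions
$z(\omega,\eps)$ and $f(\omega,\eps)$ near $(\omega_*,\eps_*)$ with the following
property. A real eigenvalue near $z_*$ exists if and only if $f=0$. In that case
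it equals $z(\omega,\eps)$ and has $\|\xi\|<\|\eta\|$.
\end{lemma}

\begin{proof}
Let $\Delta=\xi_1(0)\xi_2(0)+\eta_1(0)\eta_2(0)$, which vanishes at every
eigenvalue. Differentiating Eq.~\eqref{e:A} in $z$ gives
\[
 (\xi\cdot\mathbf j\,\partial_z\xi+\eta\cdot\mathbf j\,\partial_z\eta)'
 =|\xi|^2-|\eta|^2 .
\]
At an eigenvalue it follows that
$\partial_z\Delta=\int_0^\infty(|\xi|^2-|\eta|^2)\,dx$, which is negative at
$z_*$. Solve $\Delta=0$ for $z(\omega,\eps)$ by the implicit function theorem,
and take $f=\xi_1(0)^2+\eta_1(0)^2$ at $z=z(\omega,\eps)$.
\end{proof}

\section{Weak vector-vector interaction}\label{s:weak}

\subsection{Coupling of the mode $z=2\omega$ to radiation}

Define $\psi=R(s,c)^T$ and $\chi=R(c,-s)^T$. These are the spinors
$\sigma_1\Phi$ and $\sigma_3\Phi$. They are pointwise orthogonal and satisfy
$\mathbf j\psi=\chi$ and $\mathbf j\chi=-\psi$. Equations \eqref{e:id} and
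\eqref{e:Lpm} give
\begin{equation}\label{e:source}
 C\psi=\eps nR\,(\kappa s,\,c)^T,\qquad
 (H+2\omega)\psi=\eps nR\,\big((\kappa+2)s,\,c\big)^T .
\end{equation}
At $\eps=0$, therefore, $(0,\psi)$ is an eigenvector with the known eigenvalue
$2\omega$ \cite{bc12}. It lies in the window when $\omega>1/3$.

In the rest of this subsection and in the next one, all coefficients are taken at
$\eps=0$. Then $C=-\kappa S^{\kappa-1}\chi\chi^T$, $H=L_0+C$, and
\[
 (L_0+2\omega)\psi=0,\qquad (L_0+2\omega)\chi=2(1-S^\kappa)(R,0)^T .
\]
Projecting Eq.~\eqref{e:A} on $\psi$ and $\chi$, one finds a second solution at
$z=2\omega$:
\begin{equation}\label{e:scatt}
 \xi=\frac1N\Big(X\chi-\frac{X'}{4\omega}\psi\Big),\qquad
 \eta=\Gamma\psi,\qquad \Gamma=\kappa\int_0^xS^{\kappa-1}X\,dx .
\end{equation}
Here $X$ is an odd solution of $\cD X=0$, where
\begin{equation}\label{e:D}
 \cD Z=\Big(\frac{Z'}{N}\Big)'
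 +4\omega\Big[2(\omega+\kappa w)+\frac{\kappa S^\kappa}{c}\Big]\frac ZN .
\end{equation}
We put $P=Ns$ and normalize $X$ by $X'(0)=P'(0)$. The exponents of $X$ at
$+\infty$ are $-\beta\pm\sqrt{1-9\omega^2}$. So $X$ decays for every
$\omega\in(0,1)$, and the solution \eqref{e:scatt} is bounded for $\omega>1/3$.

Define the number $z_1$ and the function $I$ by
\begin{equation}\label{e:I}
 I(x)=\int_0^xN\big[n\big(1+(\kappa+1)s^2\big)+z_1\big]dx,\qquad I(\infty)=0 .
\end{equation}
Then set
\begin{gather}
 \Lambda=\frac IN-\frac{\kappa+1}{\kappa}\,sc^{-\kappa},\qquad
 \Lambda_\infty=\Lambda(+\infty)
 =-\frac{z_1}{2\beta}-\frac{\kappa+1}{\kappa}\,\beta\omega^{-\kappa},\notag\\
 \Xi=2(\omega+\kappa w)\Lambda-\frac{\Lambda_\infty}{\beta}\,s\,(2\omega+\kappa w),
 \qquad F(\omega)=\int_0^\infty X\,\Xi\,dx .\label{e:F}
\end{gather}
The integrand decays exponentially, uniformly for $\omega$ in a complex
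neighborhood of any point of $(0,1)$. Hence $F$ is real-analytic on $(0,1)$.

\begin{lemma}\label{l:fgr}
Let $\omega>1/3$ and $F(\omega)\ne0$. Then the function $f$ of
Lemma~\ref{l:embedded}, for the eigenvalue $2\omega$ at $\eps=0$, satisfies
$f(\omega,\eps)\ne0$ for all small $\eps\ne0$.
\end{lemma}

\begin{proof}
Otherwise $f(\omega,\cdot)\equiv0$ by analyticity, and there is an analytic
family of eigenvectors. Write it as $(0,\psi)+\eps(\hat\xi,\hat\eta)+O(\eps^2)$,
where $\psi$ is built from the wave at $\eps$. Write the eigenvalue as
$2\omega+\eps\hat z+O(\eps^2)$. By Eq.~\eqref{e:source}, the exponentially
decaying correction satisfies
\begin{align*}
 (H-2\omega)\hat\xi+C\hat\eta&=-nR\,(\kappa s,c)^T,\\
 (H+2\omega)\hat\eta+C\hat\xi&=-nR\,\big((\kappa+2)s,c\big)^T-\hat z\psi .
\end{align*}
The operator on the left is symmetric. So the right side is orthogonal to all
bounded solutions of the homogeneous system. Orthogonality to $(0,\psi)$ gives
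$\hat z=z_1$. Orthogonality to the solution \eqref{e:scatt} gives
\[
 0=\int_0^\infty\Big\{n\Big[(\kappa-1)scX-\big(1+(\kappa-1)s^2\big)
 \frac{X'}{4\omega}\Big]+\Gamma I'\Big\}dx=\int_0^\infty X\,\Upsilon\,dx,
\]
where integration by parts yields
\[
 \Upsilon=(\kappa-1)scn+\frac{\big[n(1+(\kappa-1)s^2)\big]'}{4\omega}
 -\kappa S^{\kappa-1}I .
\]
We have $P'/N=2(\kappa w-\omega s^2)/c$, $n=(\kappa+1)wc^{-\kappa-1}$ and
$n'=-2\kappa sn(\omega-\kappa w)/c$. Direct differentiation then gives
\begin{align}
 \cD P&=4\omega s(2\omega+\kappa w),\label{e:DP}\\
 \cD(Pc^{-\kappa})&=c^{-\kappa}\cD P+2\kappa s^2n'
 +\frac{12\kappa^3}{\kappa+1}\,scwn,\notag\\
 \cD I&=\big[n(1+(\kappa+1)s^2)\big]'
 +4\omega\Big[\frac{2(\omega+\kappa w)}{N}+\kappa S^{\kappa-1}\Big]I .\notag
\end{align}
Since $N\Lambda=I-\frac{\kappa+1}{\kappa}Pc^{-\kappa}$, these combine to
\[
 \Xi=\Upsilon+\frac1{4\omega}\,\cD Z,\qquad
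 Z=N\Lambda-\frac{\Lambda_\infty}{\beta}P .
\]
Now $Z(0)=X(0)=0$ and $Z,Z'=O(N)$, while $X,X'\to0$ at infinity. Green's formula
gives $\int_0^\infty X\,\cD Z\,dx=0$. Hence $F(\omega)=0$, a contradiction.
\end{proof}

\subsection{The coupling does not vanish identically}

Although $F$ describes radiation only for $\omega>1/3$, we can test it as
$\omega\to0$ by analyticity. Let $\mathrm B$ be the Beta function, and define
\begin{equation}\label{e:Theta}
 \Theta(\kappa)=(\kappa+1)\Big[1-\frac{(\kappa+2)^2}{2\kappa}\,
 \mathrm B\Big(\kappa+1,1+\frac1\kappa\Big)\Big],\qquad
 S_0=(\kappa+1)^{1/\kappa}.
\end{equation}

\begin{lemma}\label{l:asym}
As $\omega\to0$,
\[
 F(\omega)=\frac{S_0}{2\kappa}\,\big[\Theta(\kappa)+o(1)\big]\,
 \omega^{-\kappa}\ln\frac1\omega .
\]
The zeros of $\Theta$ form a finite set $\mathcal K\subset(0,1)$.
\end{lemma}

\begin{proof}
For $x\ge0$ use the variable $\tau=\omega/c\in[\omega,1)$. Then
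\begin{gather*}
 S=S_0(1-\tau)^{1/\kappa},\quad N=\frac{S\tau}{\omega},\quad
 n=\frac{(\kappa+1)(1-\tau)\tau^\kappa}{\omega^\kappa},\quad w=c(1-\tau),\\
 s=\sqrt{1-\omega^2/\tau^2},\qquad dx=\frac{d\tau}{2\kappa s\tau(1-\tau)},\qquad
 N\,dx=\frac{S_0(1-\tau)^{1/\kappa-1}}{2\kappa\omega s}\,d\tau .
\end{gather*}
Equation \eqref{e:I} gives
\[
 \omega^\kappa z_1\to-\frac{(\kappa+1)(\kappa+2)}{\kappa}\,
 \mathrm B\Big(\kappa+1,1+\frac1\kappa\Big).
\]
Consequently
$\Theta_\omega\equiv\omega^\kappa(z_1-\kappa\Lambda_\infty/\beta)\to\Theta(\kappa)$.
We split the integral \eqref{e:F} at the point $x_1=O(\ln(1/\omega))$ where
$\tau=1/2$.

\emph{The range $x\le x_1$.} Put $e=\min(\kappa,1)$. Using
$\int_\omega^\tau d\tau/s=\tau s$ we find
\[
 \Lambda=s\Big[\frac{z_1}{2\kappa}+O(\omega^{-\kappa}\tau^e)\Big],\qquad
 \Xi=\omega^{-\kappa}cs\,\big[\Theta_\omega+O(\tau^e)\big].
\]
Write $X=P\zeta$, so that $\zeta(0)=1$. By Eq.~\eqref{e:DP},
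\[
 (Ns^2\zeta')'=-4\omega Ns^2(2\omega+\kappa w)\,\zeta .
\]
Here $N(2\omega+\kappa w)$ and $1/N$ are bounded, and $s$ is increasing. Hence
$|\zeta'|=O(\omega x)\sup|\zeta|$, and so $\zeta=1+O(\omega x_1^2)$. It follows
that
\begin{align*}
 \int_0^{x_1}X\Xi\,dx
 &=\frac{S_0}{2\kappa\omega^\kappa}\int_\omega^{1/2}
 \zeta s\,\big[\Theta_\omega+O(\tau^e)\big]\frac{d\tau}{\tau}
 =\frac{S_0}{2\kappa\omega^\kappa}\Big[\Theta_\omega\ln\frac1\omega+O(1)\Big].
\end{align*}
Also $X$ and $X'$ are $O(1/\omega)$ at $x_1$.

\emph{The range $x\ge x_1$.} Computing $I$ by integration from $\tau=1$ gives
$\Lambda-\Lambda_\infty=O(\omega^{-\kappa}(1-\tau))$. Therefore
$\Xi=O(\omega^{1-\kappa}(1-\tau))$. The equation $\cD X=0$ reads
\[
 X''+[2\beta+O(1-\tau)]X'+[8\omega^2+O(1-\tau)]X=0 ,
\]
and $\int_{x_1}^\infty(1-\tau)\,dx=O(1)$. Without the error terms the forward
propagator is bounded uniformly for small $\omega$. Gronwall's inequality thus
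gives $X=O(1/\omega)$, and this range contributes $O(\omega^{-\kappa})$. This
proves the asymptotic formula.

For $\kappa\ge1$, Jensen's inequality with the density $(\kappa+1)\tau^\kappa$
gives $\mathrm B(\kappa+1,1+1/\kappa)\le(\kappa+1)^{-1}(\kappa+2)^{-1/\kappa}$.
Since $(\kappa+2)^{1/\kappa}>\rme^{1/\kappa}>1+1/\kappa+1/(2\kappa^2)$,
\[
 2\kappa(\kappa+1)(\kappa+2)^{1/\kappa}>2\kappa^2+4\kappa+3+\frac1\kappa
 >(\kappa+2)^2 .
\]
Hence $\Theta(\kappa)>0$ for $\kappa\ge1$; for example $\Theta(1)=1/2$. Finally,
$\Theta$ is analytic for $\kappa>0$ and tends to $-1$ as $\kappa\to0$. So it has
finitely many zeros.
\end{proof}

From now on $\kappa\notin\mathcal K$. The zeros of $F$ in $(0,1)$ are then
isolated.

\subsection{Instability at large $p$}\label{ss:largep}

Fix $\omega_*\in(1/3,1)$. At $(\omega_*,0)$ the point $2\omega_*$ is isolated
among the nonpositive eigenvalues. Indeed, eigenvectors for other eigenvalues are
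$\Sigma$-orthogonal to $(0,\psi)$. If such nonpositive eigenvalues accumulated at
$2\omega_*$, Lemma~\ref{l:compact} would give an eigenvector at $2\omega_*$ with
$0\ne\eta\perp\psi$. This is impossible, since the eigenspace is one-dimensional.

Choose a small half-disc about $2\omega_*$ that contains no other nonpositive
eigenvalue. By Lemma~\ref{l:compact} its arc remains free of nonpositive
eigenvalues for $(\omega,\eps)$ near $(\omega_*,0)$. By Lemma~\ref{l:persist} the
half-disc contains one for all these parameters. By Lemma~\ref{l:embedded} it can
be real only where $f=0$. Lemmas~\ref{l:fgr} and \ref{l:asym} show that
$f\not\equiv0$.

The waves near $(\omega_*,0)$ are therefore generically unstable. If
$F(\omega_*)\neq0$, the wave of frequency $\omega_*$ is unstable for all small
$\eps>0$. This proves the second statement of Theorem~\ref{t:main}(b). By
compactness it also proves the first one on any closed subinterval of $(1/3,1)$.
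Frequencies near $1$ are covered by part (a), which we prove next.

\section{Wide solitary waves at arbitrary $p$}\label{s:wide}

Define
\begin{equation}
 n_0=n(0)=\frac{(\kappa+1)(1-\omega)}{1-\eps}=\frac{1-\omega}{1-\omega_h},
 \qquad G=\beta\sqrt{n_0}.
\end{equation}
Let $\cU$ be the connected set $0\le\eps<1$, $n_0<1-\delta$, $1-\omega<\mu_0$.
This is the region \eqref{e:region} together with its edge $\eps=0$. Constants in
$\lesssim$, $\asymp$ and $O(\cdot)$ now depend only on $\kappa$ and $\delta$, and
$\mu_0$ is taken small in terms of them. Note that $n_0\ge\beta^2/2$, so
$\beta^2\lesssim G$.

\subsection{A change of variables}

For waves of finite amplitude the coupling $C$ is not small. Most of it can be
removed by a canonical transformation. The lower diagonal entries of $L_\mp$ are
$-2\omega_\mp$, where
\[
 \omega_-=\omega-\kappa w,\qquad
 \omega_+=\omega_--\eps n+\kappa s^2S^\kappa/c .
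\]
Both are bounded away from zero on $\cU$, by the expansions below. Put
$\rme^{4\varphi}=\omega_+/\omega_-$ and substitute
\[
 a\to(\rme^{\varphi}a_1,\rme^{-\varphi}a_2),\qquad
 b\to(\rme^{-\varphi}b_1,\rme^{\varphi}b_2).
\]
This bounded invertible map preserves the eigenvalues, the parity sector and the
quantity $\|\xi\|^2-\|\eta\|^2$. Since $\varphi\to0$ at infinity, the essential
spectrum of $H$ is also unchanged. The problem keeps the form \eqref{e:A}, now
with
\begin{gather}
 H=\begin{pmatrix}-d&\partial_x+W\\-\partial_x+W&-M\end{pmatrix},\qquad
 C=\begin{pmatrix}-d&k\\k&0\end{pmatrix},\label{e:HC}\\
 M=2\sqrt{\omega_+\omega_-},\quad d=\kappa(\kappa+1)w\rme^{2\varphi},\quad
 W=\nu+\kappa sS^\kappa,\quad k=\kappa sS^\kappa-\varphi'.\notag
\end{gather}

We expand Eq.~\eqref{e:sol} for small $\beta$, with errors measured in $C^1$ as
functions of $T^2\in[0,1]$. This gives
\[
 w=\tfrac12\beta^2(1-T^2)\big[1+O(\beta^2)\big],\qquad
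 n=\frac{n_0(1-T^2)}{1-n_0T^2}\big[1+O(\beta^2)\big],
\]
and $(1-\eps)n=O(\beta^2)$. Hence $\omega_-=1+O(\beta^2)$,
$\omega_+=1-n+O(\beta^2)$ and $\varphi=O(n_0)$. For $M$ we obtain
\begin{align}
 M&=2\sqrt{\frac{1-n_0}{1-n_0T^2}}+O(\beta^2),\label{e:M1}\\
 M&=2\omega-(\kappa\beta^2+\eps n_0)(1-T^2)+O(n_0^2).\label{e:M2}
\end{align}
Let $M_0=M(0)$, and note that $\kappa\beta^2+\eps n_0\asymp n_0$. Use
Eq.~\eqref{e:M1} when $n_0/\beta^2$ is large and Eq.~\eqref{e:M2} otherwise. The
result is that, throughout $\cU$,
\begin{gather}
 M_0\asymp1,\qquad M-M_0\asymp n_0T^2,\qquad |W|\lesssim\beta|T|,\notag\\
 0<d\lesssim\beta^2(1-T^2),\qquad |k|\lesssim\beta n_0|T|(1-T^2).\label{e:bounds}
\end{gather}
In particular $\|C\|\lesssim G$. The total variations of $d$, $M$ and $W$ are
uniformly bounded.

\subsection{The lowest level of negative energy}

\begin{lemma}\label{l:level}
There is $r_0>0$ such that, throughout $\cU$, the lowest spectral point $z_0$ of
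$-H$ above $\sup d$ is a simple eigenvalue. It satisfies $|z_0-M_0|\lesssim G$,
and its distance from the rest of the spectrum is at least $2r_0G$. For $\eps=0$,
$z_0=2\omega+o(G)$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Let $z>\sup d$ and eliminate $\eta_1$. Then $z$ is in the spectrum of $-H$
exactly when zero is in the spectrum of the form
\[
 q_z(u)=\int\Big[\frac{|u'+Wu|^2}{z-d}+(M-z)|u|^2\Big]dx,\qquad u\ \text{even}.
\]
The min-max values of $q_z$ are continuous and strictly decreasing in $z$. It
therefore suffices to locate the zeros of the first two.

Take any sequence in $\cU$ with $\beta\to0$. Pass to a subsequence along which
$n_0\to n_*$ and the bounded quantity $\rho=\kappa\beta/\sqrt G$ converges. Put
$y=\sqrt G\,x$ and $z=M_0+G\lambda$, so that $T=\tanh\rho y$. The form, divided
by $G$, becomes
\[
 \int\Big[\frac{|u_y+G^{-1/2}Wu|^2}{z-d}
 +\Big(\frac{M-M_0}{G}-\lambda\Big)|u|^2\Big]dy .
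\]
By Eq.~\eqref{e:bounds}, $G^{-1/2}|W|\lesssim\rho$ and
$(M-M_0)/G\asymp\rho^{-2}\tanh^2\rho y$.

If $\rho\to0$, then $\beta^2/n_0\to0$. By Eq.~\eqref{e:M1} the potential
converges locally uniformly to $\kappa^2\sqrt{1-n_*}\,y^2$, and its lower bound
prevents low-lying states from escaping to infinity. The min-max values then
converge to those of the harmonic oscillator
\[
 -\frac{\partial_y^2}{2\sqrt{1-n_*}}+\kappa^2\sqrt{1-n_*}\;y^2-\lambda .
\]

If $\rho$ has a positive limit, then $n_0\asymp G\asymp\beta^2$ and
$W=-\beta T+o(\beta)$. The rescaled coefficients converge uniformly. By
Eq.~\eqref{e:M2} the limit is the rescaled form of the operator
\[
 1+\omega-z-\tfrac12\partial_x^2-n_0\sech^2(\kappa\beta x).
\]

In both cases the limit has a simple ground state, separated from the rest of its
spectrum. Since every sequence has such a subsequence, the bounds hold with
uniform constants for small $\mu_0$. The spectrum of $-H$ below $\sup d$ is at a
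distance of order one from $z_0$.

For $\eps=0$ we are in the second case, with
$n_0=\frac12(\kappa+1)\beta^2+O(\beta^4)$. The limiting ground state is
$\sech^{1/\kappa}(\kappa\beta x)$. So $z_0=1+\omega-\beta^2/2+o(\beta^2)$, which
is $2\omega+o(G)$.
\end{proof}

Let $\Omega$ be the half-disc with center $z_0$ and radius $r_0G$. It lies in the
window and varies continuously over $\cU$. For $\eps=0$ it contains $2\omega$.

\subsection{The coupled mode}

\begin{lemma}\label{l:mode}
Throughout $\cU$, the half-disc $\Omega$ contains a nonpositive eigenvalue, and
its arc contains none. At most one nonpositive eigenvalue in $\Omega$ is real,
and such an eigenvalue has $\|\xi\|<\|\eta\|$.
\end{lemma}

\begin{proof}
For any spinor $\zeta\in H^1$, Eq.~\eqref{e:HC} gives
\[
 \Re\langle\sigma_3\zeta,(H+z)\zeta\rangle
 =\int\big[(\Re z-d)|\zeta_1|^2+(M-\Re z)|\zeta_2|^2\big]dx .
\]
When $|\Re z-M_0|\lesssim G$, this and Eq.~\eqref{e:bounds} imply
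\[
 \|\zeta_1\|^2+n_0\|T\zeta_2\|^2\lesssim G\|\zeta\|^2+\|\zeta\|\,\|(H+z)\zeta\| .
\]
By Eq.~\eqref{e:bounds} we also have the pointwise bound
$(1+\beta|x|)^2|C\zeta|^2\lesssim G^2(|\zeta_1|^2+n_0T^2|\zeta_2|^2)$. Therefore
\begin{equation}\label{e:key}
 \|(1+\beta|x|)C\zeta\|^2\lesssim
 G^2\big(G\|\zeta\|^2+\|\zeta\|\,\|(H+z)\zeta\|\big).
\end{equation}

\emph{Existence.} Let $\cA_t$ be $\cA$ with $C$ replaced by $tC$. Suppose that
$\cA_tY=zY$ with $z$ on the arc, and put $\zeta=(H+\bar z)^{-1}\eta$. By
Lemma~\ref{l:level}, $\|\zeta\|\le\|\eta\|/(r_0G)$. Equation \eqref{e:key},
applied at $\bar z$, then gives $\|C\zeta\|\lesssim\sqrt G\,\|\eta\|$. Since
$(H+z)\eta=-tC\xi$,
\[
 \|\eta\|^2=-t\langle C\zeta,\xi\rangle\lesssim\sqrt G\,\|\eta\|\,\|\xi\| .
\]
For small $G$ this excludes nonpositive eigenvalues on the arc. The operator
$\cA_0$ has the eigenvector $(0,\eta_0)$, where $-H\eta_0=z_0\eta_0$.
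Lemma~\ref{l:persist} now gives a nonpositive eigenvalue of $\cA$ in $\Omega$.

\emph{Real eigenvalues.} Let $z\in\Omega$ be real and nonpositive. Then
$\|(H+z)\eta\|=\|C\xi\|\lesssim G\|\eta\|$, so Eq.~\eqref{e:key} gives
\[
 \|xC\eta\|\lesssim\beta^{-1}G^{3/2}\|\eta\|\le\beta^{1/2}\|\eta\| .
\]
For a solution of $(H-z)u=0$, consider
\[
 (z+d)|u_1|^2+(z+M)|u_2|^2-2W\Re(\bar u_1u_2)\asymp|u|^2 .
\]
Its derivative in $x$ contains only terms with $d'$, $M'$ or $W'$. As these have
uniformly bounded $L^1$ norms, the propagator of $(H-z)u=0$ is uniformly bounded
in both directions.

We may thus integrate $(H-z)\xi=-C\eta$ from $+\infty$, where $\xi$ vanishes, to
obtain $|\xi(x)|\lesssim\int_x^\infty|C\eta|$ for $x>0$. Hardy's inequality gives
\[
 \|\xi\|\lesssim\|xC\eta\|\lesssim\beta^{1/2}\|\eta\| .
\]
The component of $\eta$ orthogonal to $\eta_0$ has norm at most
$\|C\xi\|/(r_0G)\lesssim\beta^{1/2}\|\eta\|$. So the normalized eigenvector is
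within $O(\beta^{1/2})$ of a multiple of $(0,\eta_0)$. Two such vectors cannot be
$\Sigma$-orthogonal. Hence there is at most one such eigenvalue.
\end{proof}

\subsection{Generic instability}

Let $\cE\subset\cU$ be the set of parameters for which $\Omega$ contains a real
nonpositive eigenvalue. By Lemma~\ref{l:mode}, every wave in $\cU\setminus\cE$ is
oscillatorily unstable. By Lemma~\ref{l:compact}, $\cE$ is closed in $\cU$ and
the real eigenvalue, being unique, is continuous on $\cE$. It never lies on the
arc. Lemma~\ref{l:embedded} therefore shows that near each of its points $\cE$
coincides with the zero set of an analytic function $f$.

It follows that the interior of $\cE$ relative to $\cU$ is both open and closed
in $\cU$. If it were not empty, then $\cE=\cU$ by connectedness. On the edge
$\eps=0$ the real eigenvalue is $2\omega$, so Lemma~\ref{l:fgr} would force $F$
to vanish on an interval. This contradicts Lemma~\ref{l:asym}.

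Hence none of the functions $f$ vanishes identically, which proves
Theorem~\ref{t:main}(a). For large $p$ the region \eqref{e:region} contains a
fixed interval $1-\mu_0<\omega<1$, once $\mu_0$ is small. Together with
Sec.~\ref{ss:largep}, this completes the proof of part (b). \qed

\section{Conclusions}\label{s:conc}

We have determined the signs of $dQ/d\omega$ and $E-mQ$ for all solitary waves
\eqref{e:sol} of the generalized ABS model. We have also proved that neither
sign, nor the presence of a single hump, guarantees stability. For
$1\le\kappa\le2$ every wave passes both tests. Even so, almost every
single-humped wave is unstable at large $p$, and the generically unstable
frequencies fill nearly the whole existence interval as $p\to1$. In both regimes
the instability comes from the same mode, which at $p=\infty$ is the eigenvalue
$2\omega$ of the S-S model. Several questions remain.

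\begin{enumerate}
\item The constants $\mu_0$ and $p_0$ are not explicit, and for intermediate $p$
we reach only frequencies near $m$. Is every single-humped wave with
$\omega>m/3$ generically unstable?

\item The exceptional set could contain a segment of a line $p=\text{const}$ for
countably many $p$. We have not excluded this for any prescribed value, including
the original ABS value $p=2$. Does it ever happen?

\item We have not estimated the growth rate. We expect it to be exponentially
small in $1/\beta$ for wide waves, which would make it hard to detect
numerically. What is the rate, and what is the nonlinear outcome of the
instability?

\item For large $p$ and $\omega<m/3$ the mode lies in the spectral gap and cannot
radiate at linear order. Are some of these waves, which are double-humped when
$\kappa\ge1$, spectrally stable?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{soler} M. Soler, Phys. Rev. D \textbf{1}, 2766 (1970).
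\bibitem{gn} D. J. Gross and A. Neveu, Phys. Rev. D \textbf{10}, 3235 (1974).
\bibitem{thirring} W. E. Thirring, Ann. Phys. \textbf{3}, 91 (1958).
\bibitem{ckms} F. Cooper, A. Khare, B. Mihaila, and A. Saxena, Phys. Rev. E
\textbf{82}, 036604 (2010).
\bibitem{abs} N. V. Alexeeva, I. V. Barashenkov, and A. Saxena, Ann. Phys.
\textbf{403}, 198 (2019).
\bibitem{kcds} A. Khare, F. Cooper, J. F. Dawson, and A. Saxena, \emph{Solitary
waves in a two parameter family of generalized nonlinear Dirac equations in $1+1$
dimensions}, arXiv:2504.13299.
\bibitem{vk} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron.
\textbf{16}, 783 (1973).
\bibitem{bcs} G. Berkolaiko, A. Comech, and A. Sukhtayev, Nonlinearity
\textbf{28}, 577 (2015).
\bibitem{bpz} I. V. Barashenkov, D. E. Pelinovsky, and E. V. Zemlyanaya, Phys.
Rev. Lett. \textbf{80}, 5117 (1998).
\bibitem{jacobs} L. A. Jacobs and A. Khare, \emph{Lattice doubling and the linear
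stability of solitary waves in the complementary generalized ABS model},
arXiv:2612.05639.
\bibitem{dawson} J. F. Dawson and F. Cooper, \emph{Solitary waves in a NLDE with
scalar-scalar, vector-vector, and pseudoscalar-pseudoscalar interactions},
arXiv:2611.38248.
\bibitem{cpv} S. Cuccagna, D. Pelinovsky, and V. Vougalter, Commun. Pure Appl.
Math. \textbf{58}, 1 (2005).
\bibitem{bc12} G. Berkolaiko and A. Comech, \emph{On spectral stability of
solitary waves of nonlinear Dirac equation on a line}, arXiv:0910.0917.
\bibitem{bc18} N. Boussa\"{\i}d and A. Comech, Commun. Pure Appl. Anal.
\textbf{17}, 1331 (2018).
\bibitem{bclm} N. Boussa\"{\i}d, A. Comech, J. L\"uhrmann, and M. McNulty,
\emph{On the point spectrum and virtual levels of the linearization at solitary
waves in the Gross--Neveu model}, arXiv:2612.48702.
\bibitem{point} N. Boussa\"{\i}d, C. Cacciapuoti, R. Carlone, A. Comech, D. Noja,
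and A. Posilicano, \emph{Spectral stability and instability of solitary waves of
the Dirac equation with concentrated nonlinearity}, arXiv:2006.03345.
\bibitem{giribet} J. Giribet, M. Langer, F. Mart\'{\i}nez Per\'{\i}a, F. Philipp,
and C. Trunk, \emph{Spectral enclosures for a class of block operator matrices},
arXiv:1903.01519.
\bibitem{pw} R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A
\textbf{340}, 47 (1992).
\end{thebibliography}

\end{document}
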